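\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\def\pr#1#2{\noindent{\em Proof of #1~\ref{#2}.} }
\def\qed{\hfill$\Box$}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\cJ{{\cal J}}
\def\cE{{\cal E}}
\def\cB{{\cal B}}
\def\bn{{\bf n}}
\def\re{\mathop{\rm Re}\nolimits}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Borel Sums of the Melvin--Morton Expansion and\\
the Gukov--Manolescu Conjecture for Two-Bridge Knots}

\bigskip
{\bf Abstract}
\end{center}
\begin{quotation}
S.~Gukov and C.~Manolescu~\cite{GM} conjectured that Borel resummation
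turns the large color expansion of the colored Jones polynomial of any
knot into a series $F_K(x,q)$ with integer coefficients. S.~Park
proved this for closures of homogeneous braids, all of which are fibered.

We show that the conjecture is false in general, and we decide it for all
two-bridge knots. If the knot bounds a linear plumbing of bands with
$a_1,\dots,a_{2g}$ full twists, then the conjecture holds exactly when no
$a_i$ is less than $-1$. So it fails for every non-fibered two-bridge
knot or for its mirror image, and it fails for the amphichiral knot
$8_3$. The proof rests on a closed formula for the expansion at $x=0$ in
terms of the asymptotic series of partial theta functions.
\end{quotation}

\section{Introduction}
\label{s1}

For a zero-framed knot $K\subset S^3$, let $J_N(K;q)$ be the Jones
polynomial colored by the $N$-dimensional module $V_N$ of $U_q(sl_2)$ and
equal to $1$ on the unknot. In our convention a positive curl would
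multiply it by $q^{(N^2-1)/4}$. We write
\begin{equation}
q=e^\hbar,\qquad x=q^N,\qquad z=x^{1/2}-x^{-1/2},\qquad
\{n\}=q^{n/2}-q^{-n/2},
\end{equation}
and $\{n\}!=\{1\}\cdots\{n\}$. There is a unique power series
\begin{equation}
\cJ(z,\hbar)=\sum_{j\ge0}\cJ_j(z)\,\hbar^j\in\QQ[[z^2,\hbar]]
\label{1.2}
\end{equation}
which becomes $J_N(K;q)$ at $z=\{N\}$ for every $N\geq 1$. Its first term
is $1/\nabla_K(z)$, where $\nabla_K$ is the Conway polynomial. These facts
were conjectured by P.~Melvin and H.~Morton~\cite{MM} and proved by
D.~Bar-Natan and S.~Garoufalidis~\cite{BG}. L.~Rozansky~\cite{Ro} showed
that every $\cJ_j$ is a rational function with denominator
$\nabla_K^{2j+1}$.

Because of this rationality, each $z\cJ_j$ can be expanded at $x=0$ and at
$x=\infty$. Averaging the two expansions and collecting the powers of $x$,
one gets
\begin{equation}
\frac12\sum_{m\ge1,\ m\ {\rm odd}}\hat f_m(\hbar)
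\left(x^{m/2}-x^{-m/2}\right),\qquad \hat f_m\in\QQ[[\hbar]].
\label{1.3}
\end{equation}
Gukov and Manolescu proposed that these formal series are integer
$q$-series in disguise~\cite[Conjecture~1.5]{GM}.

\begin{conjecture}
\label{con}
For every knot $K$, Borel resummation of~(\ref{1.3}) gives a series
\[
F_K(x,q)=\frac12\sum_m f_m(q)\left(x^{m/2}-x^{-m/2}\right),\qquad
f_m\in 2^{-c}q^{\Delta}\,\ZZ((q)),
\]
where $c\in\ZZ$ and $\Delta\in\QQ$ depend only on $K$.
\end{conjecture}

As in the examples of~\cite{GM}, the resummation is done separately for
each power of $x$. The disc $|q|<1$ corresponds to the half-plane
$\re\hbar<0$, so the relevant direction is $\arg\hbar=\pi$. The Borel
transform may be singular in that direction. There are then two lateral
sums and a median sum, and the conjecture does not say which one is meant.
Our positive result uses the median sum, and our negative result excludes
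all three.

The conjecture was proved for torus knots in~\cite{GM}. S.~Park proved it
for closures of positive braids~\cite{P1} and then of homogeneous
braids~\cite{P2} (see also~\cite{P3}). These knots are fibered, and their
series $\hat f_m$ converge. For some non-fibered knots, namely the knots
$K(a_1,a_2)$ defined below with $a_1,a_2>0$, Park~\cite{P1} computed
candidates for $f_m$ which are infinite $q$-series.

Let $a_1,\dots,a_{2g}$ be non-zero integers. We denote by
$K(a_1,\dots,a_{2g})$ the boundary of the linear plumbing of $2g$
unknotted bands, of which the $i$th has $a_i$ right-handed full twists.
Every two-bridge knot has this form~\cite[Chapter~12]{BZH}. The knot is
fibered if and only if all $|a_i|=1$, and its mirror image is
$K(-a_1,\dots,-a_{2g})$.

\begin{theorem}
\label{t1}
Let $K=K(a_1,\dots,a_{2g})$.

(i) If $a_i\ge-1$ for all $i$, then the median Borel sum of every
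$\hat f_m$ is a series in $\ZZ((q))$ which converges for $0<|q|<1$.

(ii) If $a_i\le-2$ for some $i$, then $\hat f_{2g-1}$ has two lateral
sums and a median sum on $\re\hbar<0$, and they are not zero. No non-zero
function in their linear span has the form $q^\Delta f(q)$, where
$\Delta\in\RR$ and $f$ is a Laurent series with complex coefficients which
converges for small $q\ne0$.
\end{theorem}

\begin{corollary}
Conjecture~\ref{con} is false. It holds for both a two-bridge knot and
its mirror image if and only if the knot is fibered.
\end{corollary}

The smallest counterexample is $K(-1,-2)$, one of the two chiral forms of
the knot $5_2$. In this case the direction $\arg\hbar=\pi$ is not singular,
so there is no prescription to choose. The Borel sum of $\hat f_1$ is
\begin{equation}
-\frac{q^{9/8}}{\sqrt{-8\pi\hbar}}\int_{\RR}
\frac{e^{w^2/8\hbar}}{2\cosh(w/4)}\,dw ,
\label{1.4}
\end{equation}
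which is asymptotic to a constant times $q^{9/8}|\log q|^{-1/2}$ as
$q\to0$. The amphichiral knot $8_3=K(2,-2)$ is also a counterexample, so
changing the convention for mirror images does not help.

We will derive Theorem~\ref{t1} from a formula for the whole
expansion~(\ref{1.3}). For integers $a\ne0$ and $r\ge1$ put
\begin{equation}
\rho_{a,r}(w)=\frac{\sinh(rw/2a)}{\sinh(w/2)}=\sum_{j\ge0}c_jw^{2j},
\qquad
\Phi_{a,r}(\hbar)=\sum_{j\ge0}c_j\,\frac{(2j)!}{j!}\,(a\hbar)^j .
\label{1.5}
\end{equation}
The polynomials $\chi_r(\lambda)$, $r\ge1$, defined by
$\chi_r(u+u^{-1})=(u^r-u^{-r})/(u-u^{-1})$, form a basis of
$\ZZ[\lambda]$. Define a $\QQ[[\hbar]]$-linear functional $T_a$ on
polynomials in $\lambda$ by
\begin{equation}
T_a(\chi_r)=q^{-a/4-r^2/4a}\,\Phi_{a,r}(\hbar).
\label{1.6}
\end{equation}
Finally, let $\lambda_k=q^{k+1/2}+q^{-k-1/2}$ and
\begin{equation}
P_n(\lambda)=\prod_{k=0}^{n-1}(\lambda-\lambda_k),\qquad
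D_n=\prod_{r=1}^n\left(\{r\}^2-z^2\right).
\label{1.7}
\end{equation}

\begin{proposition}
\label{p1}
For $K=K(a_1,\dots,a_{2g})$, the expansion of~(\ref{1.2}) at $z=\infty$,
taken at each order in $\hbar$, is
\begin{equation}
\cJ(z,\hbar)=z^{-2g}\sum_{k_1,\dots,k_{2g-1}\ge0}\;
\frac{\prod_{i=1}^{2g}T_{a_i}(P_{k_{i-1}}P_{k_i})}
{\prod_{i=1}^{2g-1}(\{k_i\}!)^2\,D_{k_i}},
\qquad k_0=k_{2g}=0.
\label{1.8}
\end{equation}
\end{proposition}

Since $1/D_k=O(x^k)$ at $x=0$, only finitely many terms contribute to each
$\hat f_m$. In particular $\hat f_m=0$ for $m<2g-1$, and
\begin{equation}
\hat f_{2g-1}=-\prod_{i=1}^{2g}q^{-a_i/4-1/4a_i}\,\Phi_{a_i,1}(\hbar).
\label{1.9}
\end{equation}
As a check, for $K(1,1,1,1)$ the formula gives
$z\cJ=-q^{-2}x^{3/2}+q^{-3}x^{7/2}+\cdots$, in agreement with the series
of~\cite{GM} for the negative $(2,5)$ torus knot.

\noindent{\em Outline of the proof.}
We first use K.~Habiro's formula for the Borromean rings~\cite{Ha} to
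write $\cJ$ as a sum over zigzag sequences
$0\le n_1\ge n_2\le\cdots\le n_{2g-1}\ge0$. At $\hbar=0$ the summand is a
product of binomial coefficients, and the sum is $1/\nabla_K$. At every
higher order in $\hbar$ the summand is that same product multiplied by a
polynomial in the $n_i$. Such a factor can be produced by differentiating
the rational function which sums the leading term. This is the device by
which Rozansky~\cite{Ro} proved rationality. It also lets us pass from
$z=0$ to $z=\infty$: the effect is to continue the indices
$n_1,n_3,\dots$ to negative values, as in the inverted sums of
Park~\cite{P2}. We compute the continued summand and arrive
at~(\ref{1.8}).

The series $\Phi_{a,r}$ is the expansion of a Gaussian integral. It is
well known (see~\cite{CG,GMP,HLSS}) that a series of this type resums to a
partial theta function on one side of $\hbar=0$ and to a Mordell integral
on the other. The difficulty of obtaining a $q$-series on the second side
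is discussed in~\cite{CDGG}. In~(\ref{1.9}) the sign of $a_i$ decides on
which side the $i$th factor lies. A Mordell integral tends to zero along
vertical lines, while the absolute value of a $q$-series is periodic along
them, and this gives part~(ii). For $a_i>0$ the product~(\ref{1.9}) is an
analog of the product formula of C.~Armond and O.~Dasbach~\cite{AD} for
the tail of the colored Jones polynomial.

The zigzag sum is set up in Section~\ref{s2}. Section~\ref{s3} describes
the dependence of its summand on the indices, and Section~\ref{s4} proves
Proposition~\ref{p1}. The Borel sums are computed in Section~\ref{s5},
where we finish the proof of Theorem~\ref{t1}. In the Discussion we say
which weaker forms of the conjecture are not affected. A lemma on divided
differences is proved in the Appendix.

\section{The colored Jones polynomial as a sum over zigzags}
\label{s2}

\subsection{Twisting two pairs of strands}

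Let a sphere $\Sigma$ cut the unknot into two trivial 2-string tangles, an
inner one and an outer one. There are simple closed curves
$C_1,C_2\subset\Sigma$, meeting in two points, such that $C_2$ bounds a
disc separating the two inner strings and $C_1$ bounds a disc separating
the two outer strings. Each curve encircles a pair of oppositely oriented
strands. The knot $K(a_1,\dots,a_{2g})$ is obtained by inserting twists in
a collar of $\Sigma$, from the inside out: $a_1$ right-handed full twists
of the pair encircled by $C_1$, then $a_2$ of the pair encircled by $C_2$,
then $a_3$ of the pair encircled by $C_1$, and so on. We twist each pair
together with its framing. As its two strands are oppositely oriented, the
framing of the knot remains zero.

Fix $N$. The space $H$ of invariant vectors in $V_N^{\otimes4}$ has
dimension $N$. The inner and outer tangles define $u\in H$ and
$u^*\in H^*$, which we normalize by $u^*(u)=1$. A circle parallel to $C_i$
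and colored by $V_2$ defines an operator $\Lambda_i$ on $H$, and the full
twist defines an operator $\tau_i$. The decomposition
$V_N\otimes V_N=\bigoplus_{k=0}^{N-1}V_{2k+1}$ of the encircled pair
diagonalizes both. On the $k$th summand
\begin{equation}
\Lambda_i=\lambda_k,\qquad \tau_i=q^{k(k+1)} .
\label{2.1}
\end{equation}
In these terms
\begin{equation}
J_N(K;q)=u^*\left(\tau_2^{a_{2g}}\tau_1^{a_{2g-1}}\cdots
\tau_2^{a_2}\tau_1^{a_1}u\right).
\label{2.2}
\end{equation}

\subsection{Two dual bases}

The unknot, a copy of $C_1$ pushed inwards and a copy of $C_2$ pushed
outwards form the Borromean rings. Habiro~\cite[\S14]{Ha} (see
also~\cite{Ma}) showed that the invariant of the zero-framed Borromean
rings with colors $P_m(V_2)$, $P_n(V_2)$ and $V_N$, divided by the
invariant of the $V_N$-colored unknot, is
$\delta_{mn}(\{n\}!)^2D_n$ with $z=\{N\}$. Thus
\begin{equation}
e_n=\frac{P_n(\Lambda_1)\,u}{\{n\}!},\qquad
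e_n^*=\frac{u^*P_n(\Lambda_2)}{\{n\}!}
\qquad\mbox{satisfy}\qquad e_m^*(e_n)=\delta_{mn}D_n .
\label{2.3}
\end{equation}
Since $D_n\ne0$ for $n<N$, the vectors $e_n$ and $e_n^*$ with $0\le n<N$
are bases of $H$ and $H^*$.

For $m\ge n\ge0$ define the twist matrix
\begin{equation}
A^a_{m,n}=\frac{\{m\}!}{\{n\}!}\;\varphi_a[\lambda_n,\dots,\lambda_m],
\qquad \varphi_a(\lambda_k)=q^{ak(k+1)},
\label{2.4}
\end{equation}
where the square brackets denote the divided difference. Newton's
interpolation formula and~(\ref{2.1}) give
\[
\tau_1^a\,e_n=\sum_{n\le m<N}A^a_{m,n}\,e_m,\qquad
e_n^*\,\tau_2^a=\sum_{n\le m<N}A^a_{m,n}\,e_m^* .
\]
By~(\ref{2.3}) the second relation is equivalent to
\begin{equation}
\tau_2^a\,e_m=\sum_{0\le n\le m}A^a_{m,n}\,\frac{D_m}{D_n}\,e_n .
\label{2.5}
\end{equation}

\subsection{Removing the bound on the indices}

For a sequence of integers $\bn=(n_0,\dots,n_{2g})$ with $n_0=n_{2g}=0$
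and for $1\le i\le2g$, let $m_i$ be that one of $n_{i-1},n_i$ whose index
is odd, let $l_i$ be the other one, and put $d_i=m_i-l_i$. Then
\begin{equation}
n_i=d_1-d_2+\cdots\pm d_i,\qquad
\sum_{i\ {\rm odd}}d_i=\sum_{i\ {\rm even}}d_i .
\label{2.6}
\end{equation}
Let $Z_+$ be the set of sequences with $m_i\ge l_i\ge0$ for all $i$.

\begin{proposition}
\label{p2}
In $\QQ[[z^2,\hbar]]$ we have
\begin{equation}
\cJ(z,\hbar)=\sum_{\bn\in Z_+}\;\prod_{i=1}^{2g}A^{a_i}_{m_i,l_i}
\prod_{i\ {\rm even}}\ \prod_{r=l_i+1}^{m_i}\left(\{r\}^2-z^2\right).
\label{2.7}
\end{equation}
\end{proposition}

\pr{Proposition}{p2}
We will see in~(\ref{3.1}) that $A^a_{m,n}\in\QQ[[\hbar]]$. So the term
with index $\bn$ lies in the $d$th power of the ideal $(z^2,\hbar)$, where
$d$ is the common value of the two sums in~(\ref{2.6}). All $n_i$ are at
most $d$, so the series converges.

It is enough to check~(\ref{2.7}) at $z=\{N\}$. Expanding~(\ref{2.2}) in
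the basis $e_n$, we obtain exactly those terms in which all $n_i<N$. In
any other term consider the last index $j$ with $n_j\ge N$. It is odd, so
$l_{j+1}<N\le m_{j+1}$. The term therefore contains the factor
$\{N\}^2-z^2$ and vanishes.\qed

\section{Expansion of the twist matrix}
\label{s3}

At each order in $\hbar$, the twist matrix is a binomial matrix times a
polynomial in the indices. We need the values of this polynomial when the
first index is negative. As usual,
$\binom mn=m(m-1)\cdots(m-n+1)/n!$ for all $m\in\ZZ$.

\begin{proposition}
\label{p3}
For $a\ne0$ there is a series $R_a\in\QQ[m,n][[\hbar]]$ such that
\begin{equation}
\binom mn a^{m-n}R_a(m,n)=A^a_{m,n}\qquad\mbox{for } m\ge n\ge0,
\label{3.1}
\end{equation}
and
\begin{equation}
\binom mn a^{m-n}R_a(m,n)=(-1)^k\,\frac{T_a(P_kP_n)}{\{k\}!\,\{n\}!}
\qquad\mbox{for } m=-k-1,\quad k,n\ge0 .
\label{3.2}
\end{equation}
\end{proposition}

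We introduce the variables $s$ and $y$ by
\begin{equation}
\lambda=2+\hbar s=2\cosh\hbar y .
\label{3.3}
\end{equation}
The point $\lambda=\lambda_k$ corresponds to $y=k+\frac12$ and to
$s=s_k\in\hbar\,\QQ[k][[\hbar]]$. Note that $s_{-k-1}=s_k$. Let
\[
\cE_a=e^{as}\,\QQ[s][[\hbar]]\subset\QQ[[s,\hbar]] .
\]
The derivative $\partial=d/ds$ is invertible on $\cE_a$. For a polynomial
$f(k)$ put $\cB f=F'(-1)$, where $F$ is any polynomial with
$F(k)-F(k-1)=f(k)$, and extend $\cB$ to $\QQ[k][[\hbar]]$ term by term.
Summing a geometric progression shows that
\begin{equation}
\cB\left(e^{w(k+1/2)}\right)=\frac{w/2}{\sinh(w/2)} .
\label{3.4}
\end{equation}
For $\psi\in\cE_a$ we write
$I(\psi)=\cB\big((\partial^{-1}\psi)(s_k)\big)$. The following lemma is
proved in the Appendix.

\begin{lemma}
\label{l3}
For every $\psi\in\cE_a$ there is a unique series
$B_\psi\in\QQ[m,n][[\hbar]]$ such that
\begin{equation}
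\psi[s_n,\dots,s_m]=\frac{a^{m-n}}{(m-n)!}\,B_\psi(m,n)
\qquad\mbox{for } m\ge n\ge0 .
\label{3.5}
\end{equation}
It satisfies $B_\psi(-1,0)=a\,I(\psi)$.
\end{lemma}

\pr{Proposition}{p3}
By~(\ref{3.3}), $\hbar y^2\in s+\hbar\,\QQ[s][[\hbar]]$. Hence
$\phi=q^{-a/4}e^{a\hbar y^2}$ belongs to $\cE_a$, and
$\phi(s_k)=q^{ak(k+1)}$. Write $\{m\}!=\hbar^m\,m!\,\gamma(m)$, so that
\[
\log\gamma(m)=\sum_{j=1}^m\log\frac{\sinh(j\hbar/2)}{j\hbar/2}.
\]
This sum defines an element of $\hbar\,\QQ[m][[\hbar]]$. Its summand is
even in $j$ and vanishes at $j=0$, so $\gamma(-k-1)=1/\gamma(k)$. Set
\[
R_a(m,n)=\frac{\gamma(m)}{\gamma(n)}\,B_\phi(m,n).
\]
A divided difference of order $d$ in $\lambda$ is $\hbar^{-d}$ times the
one in $s$. So~(\ref{3.1}) follows from~(\ref{2.4}) and~(\ref{3.5}).

Next, for $m>n$ the divided difference of $(s-s_m)\psi$ at the nodes
$s_n,\dots,s_m$ equals that of $\psi$ with the node $s_m$ omitted. The
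same is true for $s_n$. Therefore
\begin{equation}
\begin{aligned}
(m-n)\,B_\psi(m-1,n)&=a\,\big(B_{s\psi}(m,n)-s_mB_\psi(m,n)\big),\\
(m-n)\,B_\psi(m,n+1)&=a\,\big(B_{s\psi}(m,n)-s_nB_\psi(m,n)\big).
\end{aligned}
\label{3.6}
\end{equation}
At each order in $\hbar$ these are polynomial identities, so they hold for
all $m$ and $n$. Let $m=-k-1$ and $\nu=k+n$. We use~(\ref{3.6}) to move
from $(-1,0)$ to $(m,n)$ in $\nu$ steps. The factors on the left-hand side
are $-1,-2,\dots,-\nu$, and $\phi$ gets multiplied by
$\prod_{r=-k}^{n-1}(s-s_r)=\hbar^{-\nu}P_kP_n$. By Lemma~\ref{l3},
\[
a^{m-n}B_\phi(m,n)=\frac{(-1)^\nu}{\nu!\,\hbar^\nu}\;I(\phi P_kP_n).
\]
We multiply this by $\binom mn=(-1)^n\nu!/(k!\,n!)$ and by
$\gamma(m)/\gamma(n)=1/(\gamma(k)\gamma(n))$. The result is~(\ref{3.2})
with $I(\phi P_kP_n)$ in place of $T_a(P_kP_n)$.

It remains to show that $I(\phi\chi_r)=T_a(\chi_r)$. Consider
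\begin{align*}
\Theta&=q^{-a/4-r^2/4a}\int_{y-r/2a}^{y+r/2a}e^{a\hbar t^2}dt\\
&=q^{-a/4-r^2/4a}\,e^{a\hbar y^2}\int_{-r/2a}^{r/2a}
e^{a\hbar t^2}\cosh(2at\hbar y)\,dt .
\end{align*}
The last integral is a power series in $\hbar$ and
$(\hbar y)^2\in\hbar\,\QQ[s][[\hbar]]$, so $\Theta\in\cE_a$. The first
expression gives
\[
\frac{d\Theta}{dy}=2\phi\,\sinh(r\hbar y)=\phi\,\chi_r\,\frac{ds}{dy}.
\]
Hence $\Theta=\partial^{-1}(\phi\chi_r)$. Now put $y=k+\frac12$.
By~(\ref{3.4}),
\[
\cB\int_{y-r/2a}^{y+r/2a}e^{wt}\,dt
=\frac{2\sinh(rw/2a)}{w}\cdot\frac{w/2}{\sinh(w/2)}=\rho_{a,r}(w).
\]
So the same operation sends $t^{2j}$ to $(2j)!\,c_j$, and it sends
$e^{a\hbar t^2}$ to $\Phi_{a,r}$. This proves that $I(\phi\chi_r)$ is given
by~(\ref{1.6}).\qed

\section{The sum over zigzags at large $z$}
\label{s4}

Let $Z_-$ be the set of sequences $\bn$ with $n_0=n_{2g}=0$ in which
$n_i\le-1$ for odd $i$ and $n_i\ge0$ for even $i$. For $\bn\in Z_\pm$ put
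\[
b_\bn=\prod_{i=1}^{2g}\binom{m_i}{l_i}\,y_i^{d_i},
\]
where $y_1,\dots,y_{2g}$ are independent variables.

\begin{lemma}
\label{l4}
There is a polynomial $Q(y_1,\dots,y_{2g})$, of degree one in each
variable, with constant term $1$ and top term $(-1)^gy_1\cdots y_{2g}$,
such that
\begin{equation}
\frac1Q=\sum_{\bn\in Z_+}b_\bn\quad\mbox{for small $y_i$},\qquad
\frac1Q=(-1)^g\sum_{\bn\in Z_-}b_\bn\quad\mbox{for large $y_i$}.
\label{4.1}
\end{equation}
\end{lemma}

\pr{Lemma}{l4}
Consider two operators on functions of $t$:
\[
L_yf(t)=\frac1{1-yt}\,f\!\left(\frac t{1-yt}\right),\qquad
M_yf(t)=f(t+y).
\]
They act on $1/(Q-Q't)$ by $(Q,Q')\mapsto(Q,Q'+yQ)$ and by
$(Q,Q')\mapsto(Q-yQ',Q')$ respectively. Apply
$L_{y_1},M_{y_2},L_{y_3},\dots,M_{y_{2g}}$, in this order, to the function
$1$, and then put $t=0$. The result is $1/Q$, where $Q$ has the stated
form.

On the other hand, we can follow the monomials. For $m,l\geq0$, expansion
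in powers of $y$ gives
\[
L_yt^l=\sum_{m\ge l}\binom ml y^{m-l}t^m,\qquad
M_yt^m=\sum_{0\le l\le m}\binom ml y^{m-l}t^l .
\]
For $m\le-1$ and $l\ge0$, expansion in powers of $y^{-1}$ gives
\[
L_yt^l=-\sum_{m\le-1}\binom ml y^{m-l}t^m,\qquad
M_yt^m=\sum_{l\ge0}\binom ml y^{m-l}t^l .
\]
Composing these formulas proves~(\ref{4.1}) for formal power series in the
$y_i$ and in the $y_i^{-1}$ respectively. Both series converge in the
stated domains, since $Q$ is a polynomial in the $y_i$ and
$Q/(y_1\cdots y_{2g})$ is a polynomial in the $y_i^{-1}$, each with
non-zero constant term.\qed

\pr{Proposition}{p1}
The product $\prod_{r=l+1}^m(1-\{r\}^2/z^2)$ is the value at $m\ge l$ of a
series $E(m,l)\in\QQ[m,l,z^{-2}][[\hbar]]$, as one sees by taking its
logarithm. The identity $E(m,l)=(1-\{m\}^2/z^2)\,E(m-1,l)$ is polynomial
at each order in $\hbar$, so it holds for all $m$. For $k,l\ge0$ and
$m=-k-1$ it gives
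\begin{equation}
(-z^2)^{m-l}E(m,l)=\prod_{r=-k}^{l}\frac1{\{r\}^2-z^2}
=\frac{1}{-z^2D_kD_l}.
\label{4.2}
\end{equation}

Write
\[
\prod_{i=1}^{2g}R_{a_i}(m_i,l_i)\prod_{i\ {\rm even}}E(m_i,l_i)
=\sum_{j\ge0}U_j(d_1,\dots,d_{2g};z^{-2})\,\hbar^j .
\]
Here we have used~(\ref{2.6}) to express $n_1,\dots,n_{2g-1}$ through the
$d_i$, and each $U_j$ is a polynomial. We will substitute
\begin{equation}
y_i=a_iz\quad\mbox{for odd $i$},\qquad
y_i=-a_iz\quad\mbox{for even $i$}.
\label{4.3}
\end{equation}
By~(\ref{2.6}), this turns $\prod_i y_i^{d_i}$ into
$\prod_i a_i^{d_i}\prod_{i\ {\rm even}}(-z^2)^{d_i}$. So~(\ref{2.7})
and~(\ref{3.1}) say that $\cJ_j=\sum_{\bn\in Z_+}U_j\,b_\bn$. The operator
$\theta_i=y_i\,\partial/\partial y_i$ multiplies $b_\bn$ by $d_i$. Hence,
by the first expansion in~(\ref{4.1}),
\begin{equation}
\cJ_j(z)=U_j(\theta_1,\dots,\theta_{2g};z^{-2})\,\frac1Q ,
\label{4.4}
\end{equation}
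where the substitution~(\ref{4.3}) is made after differentiation.

The right-hand side of~(\ref{4.4}) is a rational function. To expand it
for large $z$, we differentiate the second expansion in~(\ref{4.1}) term
by term. This gives
\[
\cJ=(-1)^g\sum_{\bn\in Z_-}\;\prod_{i=1}^{2g}
\binom{m_i}{l_i}a_i^{d_i}R_{a_i}(m_i,l_i)
\prod_{i\ {\rm even}}(-z^2)^{d_i}E(m_i,l_i).
\]
Put $k_i=-n_i-1$ for odd $i$ and $k_i=n_i$ for even $i$, and
apply~(\ref{3.2}) and~(\ref{4.2}). Each $k_i$ with $0<i<2g$ occurs in two
neighboring factors of the first product. So the signs $(-1)^k$ cancel and
the factorials are squared. The second product equals
$(-z^2)^{-g}\prod_i D_{k_i}^{-1}$. We have obtained~(\ref{1.8}).\qed

\section{Borel sums and the Gukov--Manolescu series}
\label{s5}

We recall what we need about summation; see~\cite{MS,DP}. A formal series
in $\hbar$ is Borel summable in a direction $\vartheta$ if it is the
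Gevrey-1 asymptotic expansion of a holomorphic function on a sector with
bisector $\vartheta$ and opening greater than $\pi$. By Watson's theorem
this function is unique, and it is the Laplace transform of the Borel
transform of the series. The lateral sums in the direction $\pi$ are the
sums in the directions $\pi\pm\epsilon$, continued analytically.
\'Ecalle's median sum is a lateral sum composed with the square root of
the Stokes automorphism.

All three summations are homomorphisms of algebras, and they fix
convergent Laurent series. If the two lateral sums of a series differ by a
sum of pure exponentials $c\,\hbar^{-1/2}e^{C/\hbar}$, on which the Stokes
automorphism acts trivially, then the median sum is their mean.

For $|\arg\tau|<3\pi/2$ define
\begin{equation}
M_{a,r}(\tau)=\frac1{\sqrt{4\pi\tau}}\int_{e^{i\alpha}\RR}
e^{-w^2/4\tau}\rho_{a,r}(w)\,dw,\qquad
|\alpha|<\frac\pi2,\quad|2\alpha-\arg\tau|<\frac\pi2 .
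\label{5.1}
\end{equation}
The function $\rho_{a,r}$ has at most exponential growth along such lines,
and its poles are simple and lie in $2\pi i\,\ZZ\setminus\{0\}$. So
$M_{a,r}$ is holomorphic and does not depend on $\alpha$. On the
half-plane $\re\tau<0$ it has two branches $M^\pm_{a,r}$, which correspond
to $\arg\tau$ near $\pm\pi$.

\begin{lemma}
\label{l5}
(a) The series $\Phi_{a,r}$ is Borel summable in every direction with
$|\arg(a\hbar)|<\pi$, and its sum is $M_{a,r}(a\hbar)$.

(b) If $|a|\ge2$, then $M_{a,1}(\tau)=O(|\tau|^{-1/2})$ uniformly for
$|\arg\tau|\le\pi$.

(c) If $a>0$, then on $\re\hbar<0$ the median sum of $T_a(\chi_r)$ is the
mean of its two lateral sums, and it equals
\begin{equation}
-\sum_{k\ge0}\{r(2k+1)\}\;q^{ak(k+1)} .
\label{5.2}
\end{equation}
\end{lemma}

\pr{Lemma}{l5}
(a) The substitution $\xi=w^2/4$ gives
\[
M_{a,r}(\tau)=\frac1{\sqrt{\pi\tau}}\int_0^{e^{2i\alpha}\infty}
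e^{-\xi/\tau}\rho_{a,r}(2\sqrt\xi)\,\xi^{-1/2}\,d\xi .
\]
The function $\rho_{a,r}(2\sqrt\xi)$ is holomorphic off the ray
$(-\infty,-\pi^2]$ and grows subexponentially in the other directions. So
this Laplace integral has a Gevrey-1 asymptotic expansion on every closed
subsector of $|\arg\tau|<3\pi/2$. The expansion is found by integrating
term by term. Since $4^j\,\Gamma(j+\frac12)=\sqrt\pi\,(2j)!/j!$, it is
$\Phi_{a,r}$.

(b) For $|a|\ge2$ the function $\rho_{a,1}$ is integrable on the three
lines with $\alpha=0,\pm3\pi/8$. For each $\tau$ with
$|\arg\tau|\le\pi$, one of them is admissible in~(\ref{5.1}), and
$|e^{-w^2/4\tau}|\le1$ on it.

(c) It is enough to take $\tau=a\hbar$ real and negative. Then
$M^\pm_{a,r}(\tau)$ are the integrals of
$e^{-w^2/4\tau}\rho_{a,r}(w)/(i\sqrt{4\pi|\tau|})$ over two lines through
the origin, both oriented upwards and tilted to opposite sides of the
imaginary axis. Their difference is a sum of residues, each a constant
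times $\tau^{-1/2}e^{\pi^2n^2/\tau}$. So the median sum is their mean.

The sum of the two lines can be deformed, without crossing a pole, into
the sum of the vertical lines $\re w=\pm1$. These contribute equally,
because the integrand is even. On the line $\re w=1$ we have
\[
\rho_{a,r}(w)=\sum_{k\ge0}
\left(e^{-(k+1/2-r/2a)w}-e^{-(k+1/2+r/2a)w}\right),
\]
with uniform convergence. The Gaussian integral sends $e^{-cw}$ to
$e^{c^2\tau}$. Multiplying the result by $q^{-a/4-r^2/4a}$, we
get~(\ref{5.2}).\qed

When $a=\pm1$, the function $\rho_{a,r}(w)=a\sum_je^{jw}$ is entire. Here
$j$ runs from $-\frac{r-1}2$ to $\frac{r-1}2$ in unit steps. In this case
$T_a(\chi_r)$ is the convergent series
\begin{equation}
T_a(\chi_r)=a\sum_jq^{a\left(j^2-(r^2+1)/4\right)}
\in q^{r/2}\,\ZZ[q^{\pm1}] .
\label{5.3}
\end{equation}

\pr{Theorem}{t1}
At $x=0$ we have
\[
z^{1-2g}=-\frac{x^{g-1/2}}{(1-x)^{2g-1}},\qquad
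\frac1{D_k}=\prod_{r=1}^k\frac{-x}{(1-q^rx)(1-q^{-r}x)} .
\]
So by~(\ref{1.8}) the expansion of $z\cJ$ at $x=0$ involves only positive
powers of $x$. Since $z\cJ$ is odd under $x^{1/2}\mapsto x^{-1/2}$, the
coefficient of $x^{m/2}$ in this expansion is $\hat f_m$. Thus $\hat f_m$
is a finite $\ZZ[q^{\pm1}]$-linear combination of the products
\begin{equation}
\prod_{i=1}^{2g-1}(\{k_i\}!)^{-2}\;
\prod_{i=1}^{2g}T_{a_i}(P_{k_{i-1}}P_{k_i}),
\label{5.4}
\end{equation}
and $\hat f_{2g-1}$ is given by~(\ref{1.9}).

(i) Suppose that all $a_i\ge-1$. By~(\ref{5.2}) and~(\ref{5.3}), the
median sum of $T_{a_i}(\chi_r)$ lies in $q^{r/2}\,\ZZ((q))$ and converges
for $0<|q|<1$. Each $\lambda_k$ lies in $q^{1/2}\,\ZZ[q^{\pm1}]$, and
$\chi_r$ is a polynomial of parity $r-1$. So the coefficient of $\chi_r$
in $P_kP_n$ lies in $q^{(k+n+r-1)/2}\,\ZZ[q^{\pm1}]$. It follows that the
median sum of $T_{a_i}(P_kP_n)$ lies in $q^{(k+n+1)/2}\,\ZZ((q))$.

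In the second product of~(\ref{5.4}) the half-integer exponents add up to
the integer $g+\sum_i k_i$. The first product is a rational function of
$q$ whose expansion at $q=0$ lies in $\ZZ((q))$ and converges for
$0<|q|<1$. Since median summation is multiplicative, the median sum
of~(\ref{5.4}) has these two properties as well, and so does that of
$\hat f_m$.

(ii) Suppose that some $a_i\le-2$. We apply Lemma~\ref{l5} to the factors
of~(\ref{1.9}) and use multiplicativity. The two lateral sums and the
median sum of $\hat f_{2g-1}$ exist, and each of them is a linear
combination of functions
\begin{equation}
\prod_{i=1}^{2g}q^{-a_i/4-1/4a_i}\,W_i(\hbar),\qquad
W_i(\hbar)=\begin{cases}
M_{a_i,1}(a_i\hbar),& a_i\le-2,\\
a_i,& |a_i|=1,\\
M^+_{a_i,1}(a_i\hbar)\ \mbox{ or }\ M^-_{a_i,1}(a_i\hbar),& a_i\ge2,
\end{cases}
\label{5.5}
\end{equation}
where in the first case $|\arg(a_i\hbar)|<\pi/2$. None of the three sums
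is zero, because each tends to $-1/(a_1\cdots a_{2g})$ as $\hbar\to0$
along the negative axis.

Fix $R>0$, put $\hbar=-R+it$ and let $t\to+\infty$. The absolute value of
any real power of $q$ is constant on this line. By Lemma~\ref{l5}(b), the
factors $W_i$ with $a_i\le-2$ tend to zero. For $a_i\ge2$ the branch
$M^+_{a_i,1}(a_i\hbar)$ is bounded for the same reason. The sum
$M^+_{a_i,1}(a_i\hbar)+M^-_{a_i,1}(a_i\hbar)$ is bounded by
Lemma~\ref{l5}(c), so the other branch is bounded too. Therefore every
linear combination $W$ of the functions~(\ref{5.5}) satisfies
\begin{equation}
\lim_{t\to+\infty}W(-R+it)=0 .
\label{5.6}
\end{equation}

Assume now that $W=q^\Delta f(q)$, where $\Delta$ is real and $f$ converges
for small $q\neq0$. For large $R$ the function $|W(-R+it)|$ is then
periodic in $t$. By~(\ref{5.6}) it vanishes identically. Since $W$ is
holomorphic on $\re\hbar<0$, we conclude that $W=0$.\qed

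\section{Discussion}

Theorem~\ref{t1} concerns Borel summation, which is the operation named
in Conjecture~\ref{con}. It does not exclude the existence of some integer
$q$-series having $\hat f_m$ as its asymptotic expansion. Such a series is
not determined by $\hat f_m$ alone, and part~(ii) says that for our
counterexamples it cannot be recovered by Borel summation.

Adding a few non-perturbative terms does not repair the conjecture. The
limit~(\ref{5.6}) persists if we add to $W$ finitely many terms
$c\,\hbar^{-j/2}e^{C/\hbar}\,W'$, where $j\ge1$ and $W'$ is holomorphic on
$\re\hbar<0$ and bounded on upward vertical half-lines. The individual
terms created by the Stokes phenomenon in~(\ref{1.9}) are all of this
kind. An infinite sum of them is not excluded, and this is how a mock
theta function differs from a Mordell integral; compare~\cite{CDGG}. A
version of the conjecture valid for all knots has to include a rule for
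choosing such a sum.

When the hypothesis of part~(i) holds and some $a_i\ge2$, the median sum
is the only one of the three which works. Indeed, by Lemma~\ref{l5}(b)
each lateral sum of $\hat f_{2g-1}$ tends to zero in one direction along
every vertical line. The median sum is
\[
f_{2g-1}(q)=-\prod_{a_i=-1}\left(-q^{1/2}\right)\;
\prod_{a_i\ge1}\Big(q^{-1/2}\sum_{k\ge0}
q^{a_ik^2+(a_i-1)k}\,(1-q^{2k+1})\Big).
\]

Formula~(\ref{1.8}) has one factor for each band and one summation index
for each plumbing. We expect that it extends to plumbings along any tree.
We also expect that Theorem~\ref{t1}(ii) is an instance of a general
obstruction coming from the complement of a minimal Seifert surface. We
have not proved either statement.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\pr{Lemma}{l3}
Uniqueness is clear. Write $\psi=e^{as}p(s)$ with
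$p\in\QQ[s][[\hbar]]$. For every $j\in\ZZ$, positive or not,
\begin{equation}
(\partial^j\psi)(0)=\big((a+\partial)^jp\big)(0)=a^j\,\pi(j),\qquad
\pi(j)=\sum_{i\ge0}\binom ji a^{-i}p^{(i)}(0),
\label{A.1}
\end{equation}
and $\pi\in\QQ[j][[\hbar]]$. Put $d=m-n$. The divided difference of
$s^{d+i}$ at $s_n,\dots,s_m$ is the complete symmetric polynomial $h_i$ of
these nodes. So Taylor's formula gives
\begin{equation}
\psi[s_n,\dots,s_m]=\frac{a^d}{d!}\sum_{i\ge0}a^i\,\pi(d+i)\,H_i,
\qquad H_i=\frac{h_i}{(d+1)\cdots(d+i)} .
\label{A.2}
\end{equation}
We claim that $H_i\in\hbar^i\,\QQ[m,n][[\hbar]]$.

Let $\sigma_j(m)\in\hbar^j\,\QQ[m][[\hbar]]$ be determined by
$\sigma_j(m)-\sigma_j(m-1)=s_m^j$ and $\sigma_j(-1)=0$. Then
\begin{equation}
\sum_{i\ge0}h_it^i=\exp\sum_{j\ge1}\frac{t^j}{j}
\big(\sigma_j(m)-\sigma_j(n-1)\big).
\label{A.3}
\end{equation}
This defines $h_i$ as an element of $\hbar^i\,\QQ[m,n][[\hbar]]$. For
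integers $n$ and $m=n-r$ with $r\ge1$, the right-hand side of~(\ref{A.3})
is $\prod_{k=m+1}^{n-1}(1-s_kt)$, a polynomial in $t$ of degree at most
$r-1$. Hence $h_i$ vanishes on the lines $d=-1,\dots,-i$. This proves the
claim, and with it~(\ref{3.5}).

Now put $n=0$. Every $\sigma_j(m)$ vanishes at $m=-1$, so for $i\ge1$
formula~(\ref{A.3}) gives $h_i=\sigma_i(m)/i+O\big((m+1)^2\big)$. By the
definition of $\cB$ we have $\sigma_i'(-1)=\cB(s_k^i)$. Therefore
\[
H_i(-1,0)=\frac{\cB(s_k^i)}{i\cdot(i-1)!}=\frac{\cB(s_k^i)}{i!},
\]
and the last expression is also correct for $i=0$. Using~(\ref{A.1}) once
more, we find
\[
B_\psi(-1,0)=a\sum_{i\ge0}(\partial^{i-1}\psi)(0)\,\frac{\cB(s_k^i)}{i!}
=a\,\cB\big((\partial^{-1}\psi)(s_k)\big)=a\,I(\psi).
\]
\qed

\end{document}
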